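# Solvability for Dynamic Patterns and Strict Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucciarelli, Kesner and Ronchi Della Rocca characterized lazy solvability in a λ-calculus with static pair patterns by typability and inhabitation. They left open the cases of dynamic patterns and of a strict semantics. We extend their calculus with dynamic patterns and prove a characterization of both lazy and strict solvability which contains theirs. Every inhabited type has an inhabitant of size linear in its weight, so inhabitation remains decidable, and is in NP. We also show two limits to any such characterization. Solvability is undecidable even on typable normal forms, and the coinductive version of strict solvability is $\Sigma^1_1$-complete.

## 1. Introduction

In a pattern calculus, a function may prescribe the shape of its argument. The pattern is *static* if this shape is written in the program. It is *dynamic*, in the sense of Jay and Kesner [10], if it is an arbitrary term which is evaluated before matching. For instance, $\lambda f.\lambda z.\,y[f\,\hat y/z]_y$ receives a constructor $f$, computes the pattern $f\,\hat y$, and uses it to take $z$ apart.

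Solvability for the calculus $\Lambda_{\mathtt p}$ of static pair patterns was studied in [6]. There, a term is solvable if some head context closes it and sends it to a pair. The main result [6, Theorem 5.5] states that $t$ is solvable iff it has a typing
$$\Gamma\vdash t:C_1\to\dots\to C_n\to\sigma$$
in a non-idempotent intersection type system $\mathcal P$, where $\sigma$ is a product type and $\Gamma,C_1,\dots,C_n$ are inhabited. Inhabitation in $\mathcal P$ is shown to be decidable, with no complexity bound. The conclusion of [6] asks for an extension to dynamic patterns, and for one to a *strict* semantics, in which a pair is meaningful only if its components are.

We add dynamic patterns to $\Lambda_{\mathtt p}$, obtaining a calculus $\Lambda_{\mathtt d}$, and we extend $\mathcal P$ to a system $\mathcal D$. The following results hold for both calculi.

1. Lazy and strict solvability are characterized by typability and inhabitation (Theorem 5.2). The lazy static case is the theorem of [6].
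2. Inhabitants can be chosen of size linear in the weight of the type, and inhabitation is in NP with respect to this weight (Theorem 4.2, Corollary 4.3). For types of $\mathcal P$, the weight is the ordinary size.
3. Solvability is $\Sigma^0_1$-complete on closed typable normal forms (Theorem 5.5).
4. Strictness can be read inductively, as in item 1, or coinductively. The coinductive notion is $\Sigma^1_1$-complete, so it has no finitary characterization (Theorem 5.6).

As in $\Lambda_{\mathtt p}$, compound data are pairs and a failed matching cannot be caught. The recovery from failure available in [10] is not treated.

Dynamic patterns raise two difficulties. First, a bound matchable such as $\hat y$ may be passed to an unknown function, which must not be able to forge it. We therefore let derivations allocate private labels. Second, a blocked matching may hide a substitution whose types are absent from the final typing. We therefore record, in the type of a matchable, the type of the term that it will capture.

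**Relation with the λ-calculus.** A λ-term is solvable iff it has a head normal form. It was observed in [6] that the natural analogue, having a canonical form, does not imply solvability. Item 3 shows that no other decidable class of forms can play this role. It also rules out a characterization by typability alone in any system where typability of normal forms is decidable.

**Related work.** Quantitative types for static patterns are developed in [1, 2], where they characterize termination. The method of [6] is transferred to the bang calculus in [11], whose inhabitation problem is studied in [3]. No operational characterization is known to the authors of [11], and [7] observes that a non-empty Taylor normal form does not provide one.

We take matchables and dynamic matching from [10]. Typed occurrences, weighted subject reduction and the plan of the proof of Theorem 5.2 come from [6]. Allocating fresh labels is the usual treatment of local names [12]. Bounding normal λ-terms by their types goes back to [8]; see [5, 9] for inhabitation in the pure λ-calculus. Hiding redexes behind a variable is folklore. What Lemma 5.4 adds is a way of forcing the context to instantiate that variable by the identity.

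**Organization of the paper.** Section 2 defines the calculus and Section 3 the type system. Section 4 solves the inhabitation problem. Section 5 proves the characterization and its limits, and Section 6 concludes.

## 2. The Dynamic Pair Pattern Calculus

Each *symbol* $x$ gives a *variable* $x$ and a *matchable* $\hat x$. Let $\theta$ range over finite sets of symbols. **Terms** and **head contexts** of $\Lambda_{\mathtt d}$ are:
$$
\begin{aligned}
t,u,v,p,q&::=x\mid\hat x\mid\lambda x.t\mid t\,u\mid\langle t,u\rangle\mid t[p/u]_\theta\mid\mathtt{fail}\\
H&::=\Box\mid\lambda x.H\mid H\,u\mid H[p/u]_\theta
\end{aligned}
$$
The **matching** $t[p/u]_\theta$ has *body* $t$, *pattern* $p$ and *argument* $u$. The set $\theta$ binds variables in $t$ and matchables in $p$, while $\lambda x$ binds only the variable $x$. We write $M$ for a suffix $[p/u]_\theta$. Terms are taken modulo α-conversion, and bound symbols are always chosen fresh.

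A term is **closed** if it has no free variable. Free matchables act as **constants**. **Data** are pairs and matchables, and **values** are data and abstractions. We put $\mathtt I=\lambda x.x$. The **closure** $\bar t$ of $t$ is $\lambda\vec x.t$, where $\vec x$ lists the free variables of $t$ in a fixed order.

The substitution $\{p\triangleright_\theta u\}$ is defined in the following cases only:
$$
\begin{aligned}
\{\hat x\triangleright_\theta u\}&=\{x/u\}&&\text{if }x\in\theta,\\
\{\hat c\triangleright_\theta\hat c\}&=\emptyset&&\text{if }c\notin\theta,\\
\{\langle p_1,p_2\rangle\triangleright_\theta\langle u_1,u_2\rangle\}&=\{p_1\triangleright_\theta u_1\}\cup\{p_2\triangleright_\theta u_2\}&&\text{if the domains are disjoint.}
\end{aligned}
$$
**Reduction** is the closure under all contexts, patterns included, of
$$(\lambda x.t)u\to t\{x/u\},\qquad t[p/u]_\theta\to t\mu\quad\text{if }\mu=\{p\triangleright_\theta u\}\text{ has domain }\theta .$$
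A matching which cannot succeed is stuck, and $\mathtt{fail}$ is inert. We shall not need confluence.

A term is **static** if each of its patterns is a tree of pairs whose leaves are the $\hat x$ with $x\in\theta$, once each, and no other matchable occurs. Static terms are closed under reduction. They form the calculus $\Lambda_{\mathtt p}$, with $\lambda p.t$ read as $\lambda z.t[p/z]$. Remark 3.7 checks that this presentation has the same solvable terms as that of [6]. From now on, $\mathcal L$ is either $\Lambda_{\mathtt d}$ or $\Lambda_{\mathtt p}$.

**Definition 2.1.** All terms and contexts in this definition belong to $\mathcal L$.

- A term $t$ is **solvable** if some $H[t]$ is closed and reduces to data.
- For a set $S$ of closed terms, let $\Phi(S)$ be the set of closed $t$ such that, for some closed $\vec v$, the term $t\,\vec v$ reduces to $\mathtt I$, to a constant, or to a pair with both components in $S$. A term $t$ is **strictly solvable** if $\bar t$ is in the least fixed point of $\Phi$. It is **hereditarily solvable** if $\bar t$ is in the greatest one.

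The strict semantics is only described informally in [6], and these two fixed points are its inductive and coinductive readings. The clause for $\mathtt I$ is classical solvability. Without it, the least fixed point would be empty in $\Lambda_{\mathtt p}$.

**Example 2.2.** Let $\mathtt{elim}=\lambda f.\lambda z.\,y[f\,\hat y/z]_y$. Then $\mathtt{elim}\,(\lambda w.\langle\hat c,w\rangle)\,\langle\hat c,v\rangle\to^* v$.

The term $\lambda x.\langle x\,\mathtt I,\ \mathtt I[\langle\hat y,\hat z\rangle/x]_{y,z}\rangle$ is solvable. It is not strictly solvable, since one component needs $x$ to be a function and the other needs it to be a pair.

## 3. The Type System $\mathcal D$

A **name** $a$ is a symbol or a **label** $\ell$. Labels form a separate infinite set and never occur in terms. Types and finite multiset types are:
$$\sigma,\tau,\pi::=\alpha\mid A\to\sigma\mid\times(A,B)\mid a^A\qquad\qquad A,B,C::=[\sigma_i]_{i\in I}$$
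Product types $\times(A,B)$ and name types $a^A$ are **data types**. We put $o=\times([\,],[\,])$. Environments map variables to multisets, almost all empty, and $+$ is their pointwise union. We write $\Gamma;\Delta$ for a sum with disjoint domains.

Let $\eta$ be an injection from $\theta$ to labels. The **reading** $\pi\leadsto_\eta(G;A)$ says that a pattern of type $\pi$ binds its variables with types $G$ when given an argument of type $A$:
$$
\begin{array}{lll}
(\mathtt{hole})&\eta(x)^A\leadsto_\eta(x{:}A\,;\,A)&\text{if }x\in\theta,\\
(\mathtt{const})&a^{[\,]}\leadsto_\eta(\emptyset\,;\,[a^{[\,]}])&\text{if }a\notin\eta(\theta),\\
(\mathtt{node})&\times([\pi_1],[\pi_2])\leadsto_\eta(G_1+G_2\,;\,[\times(A_1,A_2)])&\text{if }\pi_i\leadsto_\eta(G_i;A_i)\text{ for }i=1,2.
\end{array}
$$
A reading is **complete** if it uses $(\mathtt{hole})$ exactly once for each $x\in\theta$.

Judgements are indexed by a map $\rho$ from symbols to names, omitted when it is the identity. The map $\rho[\eta]$ agrees with $\eta$ on $\theta$ and with $\rho$ elsewhere. The typing rules are:
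$$
\frac{}{x{:}[\sigma]\vdash_\rho x:\sigma}(\mathtt{ax})\qquad
\frac{}{\vdash_\rho\hat x:\rho(x)^A}(\mathtt{name})\qquad
\frac{(\Gamma_i\vdash_\rho t:\sigma_i)_{i\in I}}{\sum_i\Gamma_i\vdash_\rho t:[\sigma_i]_{i\in I}}(\mathtt{many})
$$
$$
\frac{\Gamma;x{:}A\vdash_\rho t:\sigma}{\Gamma\vdash_\rho\lambda x.t:A\to\sigma}(\mathtt{abs})\qquad
\frac{\Gamma\vdash_\rho t:A\to\sigma\quad\Delta\vdash_\rho u:A}{\Gamma+\Delta\vdash_\rho t\,u:\sigma}(\mathtt{app})\qquad
\frac{\Gamma\vdash_\rho t:A\quad\Delta\vdash_\rho u:B}{\Gamma+\Delta\vdash_\rho\langle t,u\rangle:\times(A,B)}(\mathtt{pair})
$$
$$
\frac{\Gamma;G\vdash_\rho t:\sigma\qquad\Theta\vdash_{\rho[\eta]}p:\pi\qquad\pi\leadsto_\eta(G;A)\text{ complete}\qquad\Delta\vdash_\rho u:A}{\Gamma+\Theta+\Delta\vdash_\rho t[p/u]_\theta:\sigma}(\mathtt{match})
$$
In $(\mathtt{abs})$ and $(\mathtt{match})$, $\Gamma$ is empty on the variables being bound. We say that $(\mathtt{match})$ **allocates** the labels $\eta(\theta)$.

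Every derivation is required to be **proper**: its root index $\rho$ is injective, and the sets allocated by its rules are disjoint from each other and from the range of $\rho$. Subderivations of a proper derivation are proper. We write $\mathrm{lab}(\Pi)$ for the set of labels allocated in $\Pi$, and call derivations **disjoint** if these sets are pairwise disjoint. Derivations are closed under permutations of labels.

The measure $\mathrm{meas}(\Pi)$ counts the rules of $\Pi$ other than $(\mathtt{many})$. An **instance** of a subterm occurrence is a subderivation assigning it a type, as opposed to a multiset. The occurrence is **typed** if it has an instance. We often change an occurrence by replacing each of its instances with one having the same environment, index and type.

### 3.1. Typing Dynamic Patterns

**Example 3.1.** Allocating $\ell$ to $y$, we derive $\vdash\mathtt{elim}:[[\ell^{[o]}]\to\ell^{[o]}]\to[o]\to o$.

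Properness cannot be dropped. The closed term $y[\langle\hat y,\ z[\hat y/\hat c]_z\rangle/\langle\hat c,\hat c\rangle]_y$ is stuck, but it would have type $c^{[\,]}$ if its two matchings could allocate the same label.

**Lemma 3.2 (Matching).** *Let $\mu=\{p\triangleright_\theta u\}$, let $\eta(\theta)$ be disjoint from the range of $\rho$, and let $\mathrm{dom}(G)\subseteq\mathrm{dom}(\mu)$. The following are equivalent.*

1. *For some $\pi$ and $A$, we have $\vdash_{\rho[\eta]}p:\pi$, $\ \pi\leadsto_\eta(G;A)$ and $\Delta\vdash_\rho u:A$.*
2. *$\Delta=\sum_{x\in\mathrm{dom}(\mu)}\Delta_x$, with $\Delta_x\vdash_\rho\mu(x):G(x)$ for each $x$.*

*The derivations in (1) consist of those in (2) together with rules $(\mathtt{name})$, $(\mathtt{pair})$ and $(\mathtt{many})$. The reading is complete iff $\mathrm{dom}(\mu)=\theta$.*

*Proof.* By induction on $p$. If $p=\hat x$ with $x\in\theta$, only $(\mathtt{hole})$ applies, and both statements say $\Delta\vdash_\rho u:G(x)$. If $p=u=\hat c$ with $c\notin\theta$, then $\rho(c)\notin\eta(\theta)$. So only $(\mathtt{const})$ applies, and both statements say that $\Delta$ is empty. If $p$ and $u$ are pairs, only $(\mathtt{node})$ applies. Each pair is then typed by one rule $(\mathtt{pair})$, and we use the induction hypothesis on the components. ∎

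### 3.2. Main Properties of System $\mathcal D$

**Lemma 3.3 (Substitution and Anti-Substitution).** *Disjoint derivations of $\Gamma;x{:}A\vdash_\rho t:\sigma$ and $\Delta\vdash_\rho u:A$ yield one of $\Gamma+\Delta\vdash_\rho t\{x/u\}:\sigma$. Apart from $(\mathtt{many})$, it has the same rules and allocations, less the axioms for $x$. Every derivation for $t\{x/u\}$ arises in this way.*

*Proof.* The axioms for $x$ correspond bijectively to the elements of $A$, hence to the instances of $u$. Graft each instance on the corresponding axiom. Inside a pattern the index differs from $\rho$, but only on symbols which are not free in $u$, so the instance remains valid. Conversely, cut out the instances of the substituted copies of $u$, replace them by axioms, and collect them by $(\mathtt{many})$. ∎

**Lemma 3.4.** *Let $t\to t'$.*

1. **(Weighted Subject Reduction)** *Every derivation $\Pi$ of $\Gamma\vdash t:\sigma$ yields a derivation $\Pi'$ of $\Gamma\vdash t':\sigma$ with $\mathrm{lab}(\Pi')\subseteq\mathrm{lab}(\Pi)$ and $\mathrm{meas}(\Pi')\le\mathrm{meas}(\Pi)$. The inequality is strict if the redex is typed.*
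2. **(Subject Expansion)** *Every derivation of $\Gamma\vdash t':\sigma$ yields one of $\Gamma\vdash t:\sigma$. Its additional labels can be chosen outside any given finite set.*

*Proof.* It suffices to transform each instance of the redex, or of its reduct. For a β-redex, use Lemma 3.3. For a matching, use Lemma 3.2, and Lemma 3.3 for each $x\in\theta$. Reduction removes at least the last rule of the instance and duplicates none. For expansion, choose a new $\eta$ with fresh labels for each instance. ∎

The next lemma deals with several derivations at once, which will be needed in Section 5.1.

**Lemma 3.5 (Progress).** *For $1\le j\le k$, let $\Pi_j$ derive $\Gamma_j\vdash_{\rho_j}t:\sigma_j$, and let no redex of $t$ be typed in any $\Pi_j$. Suppose that some $\Gamma_j$ assigns no arrow type, and that some $\Gamma_j$ assigns no data type. Then $t$ is a variable or a value.*

*Proof.* By induction on $t$. The term $\mathtt{fail}$ has no type. If $t=u\,v$, then $u$ has an arrow type in every $\Pi_j$, so it is not a variable. By induction it is an abstraction, and $t$ is a typed redex, a contradiction.

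Let $t=s[p/u]_\theta$. Consider a subterm reached from the root of $p$ or $u$ through pairs only, and having a data type in every $\Pi_j$. Its environments are included in the $\Gamma_j$. So it is not a variable, and by induction it is data.

Apply this observation to $p$ from the root downwards, following the readings. It shows that $p$ is a tree of pairs and matchables. By properness and completeness, each $\hat x$ with $x\in\theta$ is a leaf exactly once.

Now apply it to $u$. Where $p$ has a pair, so does $u$. Where $p$ has a leaf $\hat c$ with $c\notin\theta$, the term $u$ has a matchable of type $\rho_1(c)^{[\,]}$ in $\Pi_1$, which is $\hat c$ because $\rho_1$ is injective. So $t$ is again a typed redex. ∎

**Theorem 3.6 (Adequacy).** *If $t$ is closed and $\vdash t:\sigma$, then $t$ reduces to a value of type $\sigma$. If $\sigma=[\alpha]\to\alpha$, then $t\to^*\mathtt I$. In particular, a closed term reduces to data iff it has a data type, and this property is invariant under conversion.*

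*Proof.* Contract typed redexes as long as possible. This terminates by Lemma 3.4(1), and the result is a value by Lemma 3.5. If $\sigma=[\alpha]\to\alpha$, this value is $\lambda x.s$ with $x{:}[\alpha]\vdash s:\alpha$. No value has type $\alpha$, so $s=x$ by Lemma 3.5. For the last statement, note that all data have a data type, and use Lemma 3.4. ∎

**Remark 3.7.** For a static pattern $p$, the two middle premises of $(\mathtt{match})$ hold for some $\pi$ exactly when the judgement $G\Vdash p:A$ of [6] does, whatever $\eta$ is. Moreover, $\lambda z.t[p/z]$ has the typings that $\mathcal P$ gives to $\lambda p.t$. So on static terms $\mathcal D$ is $\mathcal P$, with name types behaving as additional atoms, and allocated labels can be changed at will.

By [6, Lemmas 3.10 and 5.2], a closed term reduces to a pair under the rules of [6] iff it has a product type in $\mathcal P$. By Theorem 3.6, the two presentations of $\Lambda_{\mathtt p}$ therefore have the same solvable terms.

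## 4. Inhabitation for System $\mathcal D$

**Definition 4.1.** Let $N$ be a finite set of labels. A list $C_1,\dots,C_n$ is **inhabited in $\mathcal L$ outside $N$** if there are closed $v_i\in\mathcal L$ and disjoint derivations of $\vdash v_i:C_i$ which allocate no label of $N$.

The **weight** of a type is given by
$$|\alpha|=1,\qquad|A\to\sigma|=1+|A|+|\sigma|,\qquad|{\times}(A,B)|=1+|A|+|B|,\qquad|a^A|=1+2|A|,$$
and is extended additively to multisets and environments. The factor 2 reflects the two uses of $A$ in $(\mathtt{hole})$. If a reading $\pi\leadsto_\eta(G;A)$ uses $(\mathtt{hole})$ $h$ times, induction on the reading gives
$$|\pi|=|A|+|G|+h,\qquad|G|\le|A|,\qquad A\text{ is a singleton if }h=0.\tag{$*$}$$

**Theorem 4.2 (Small Inhabitants).** *Let $\Pi_0$ derive $\vdash v_0:C$, with $v_0\in\mathcal L$ closed and $W=|C|\ge1$. There are a closed $v\in\mathcal L$ of size $O(W)$ and a derivation $\Pi$ of $\vdash v:C$ such that $\mathrm{lab}(\Pi)\subseteq\mathrm{lab}(\Pi_0)$, $\ \mathrm{meas}(\Pi)\le96W^2$, and every type introduced by $(\mathtt{ax})$ or $(\mathtt{name})$ has weight at most $2W+1$.*

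The proof is given in the next two subsections.

**Corollary 4.3.** *Inhabitation in $\mathcal L$ outside $N$ is decidable. It is in NP when types are measured by their weight. In particular, inhabitation for $\mathcal P$ is in NP.*

*Proof.* An empty multiset is inhabited without allocation. For the others, guess derivations within the bounds of Theorem 4.2. A derivation is determined by its subject, its tree of rules, its allocations and the types at its leaves, so all its judgements have polynomial size. Names and atoms absent from the input can be renamed into a pool of polynomial size. Correctness, disjointness and avoidance of $N$ are checked in polynomial time, comparing multisets by sorting. ∎

### 4.1. From Inhabitants to Minimal Inhabitants

The *depth* of an occurrence is the number of edges on the path to it from the root, not counting edges from a matching to its body. Consider all closed $v\in\mathcal L$ with a derivation $\Pi$ of $\vdash v:C$ such that $\mathrm{lab}(\Pi)\subseteq\mathrm{lab}(\Pi_0)$. For the rest of this section, fix one which minimizes lexicographically

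1. $\mathrm{meas}(\Pi)$,
2. the number of nodes of $v$ other than $\mathtt{fail}$,
3. the sum of the depths of the matchings of $v$.

A term is **neutral** if it has the form $x\,v_1\cdots v_m$ with $m\ge0$. A **template** is a tree of pairs whose leaves are matchables or neutral terms.

Given a typed matching $s[p/u]_\theta$, write
$$p=q\,M_1\cdots M_k,\qquad q=F[q_1,\dots,q_n],\qquad u=F[u_1,\dots,u_n],$$
where $q$ is not a matching and the **frame** $F$ is the largest tree of pairs common to $q$ and $u$. Thus $n\ge1$, and $q_i,u_i$ are never both pairs. We call the $(q_i,u_i)$ the **equations** of the matching.

Each instance of the matching contains exactly one instance of each $M_j$, of each pair in the two copies of $F$, and of each $q_i$. Omitting indices, it provides
$$\Theta_i\vdash q_i:\pi_i,\qquad\pi_i\leadsto_\eta(G_i;A_i),\qquad\Delta_i\vdash u_i:A_i,$$
with $G=\sum_iG_i$ and $\Delta=\sum_i\Delta_i$. We call $q_i$ **rigid** if it is a pair or a matchable outside $\theta$. In that case $A_i$ consists of a single data type, in every instance.

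**Lemma 4.4.** *In $v$, every untyped occurrence is $\mathtt{fail}$, every application is neutral, and every equation has one of the following forms.*

- *(a) $q_i$ is neutral.*
- *(b) $q_i$ is a rigid template and $u_i$ is neutral.*
- *(c) $q_i=\hat x$ with $x\in\theta$, $u_i=\mathtt{fail}$, and $\hat x$ has another occurrence in $p$.*

*Proof.* We exclude all other situations by transformations which contradict minimality. Each is applied to all instances of an occurrence. It preserves their conclusions, allocates no new label, and keeps $v$ closed and in $\mathcal L$.

*Untyped occurrences.* Replacing a maximal untyped occurrence by $\mathtt{fail}$ preserves the first measure, and decreases the second unless the occurrence is already $\mathtt{fail}$.

*Applications.* The function part of a typed application has an arrow type, so it is neither data nor $\mathtt{fail}$. It is not an abstraction, by Lemma 3.4(1). If it is a matching, replace $(t\,M)\,u$ by $(t\,u)\,M$. This permutes two rules in each instance, preserves the first two measures and decreases the third. So all applications are neutral.

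*Matchings inside the pattern.* Suppose that a subterm $q'M$ is reached from the root of $q$ through pairs. Each instance of $q$ contains exactly one instance of it. We can therefore move $M$ to the root of $q$, where it is still in the scope of $\theta$. Only the third measure changes, and it decreases. So the leaves of the tree of pairs $q$ are not matchings. Since they have data types, $q$ is a template.

*Matchings inside the argument.* Suppose that $q_i$ is rigid and $u_i=u'M$. Each instance of the matching contains exactly one instance of $u_i$. So we can replace the matching by $s[p/F[\dots,u',\dots]]_\theta\,M$, which again decreases only the third measure. Hence, when $q_i$ is rigid, $u_i$ is neutral or data. In the second case $q_i=u_i=\hat c$, because they are not both pairs and the index is injective.

*Hidden substitutions.* Suppose that $q_i=\hat x$ with $x\in\theta$, and that $u_i$ is typed. In each instance $G(x)=A_i$, by completeness. Replace $s$ by $s\{x/u_i\}$ using Lemma 3.3, replace $u_i$ by $\mathtt{fail}$, and give $q_i$ the type $\eta(x)^{[\,]}$. Update the types along the frame and the $M_j$ accordingly. At least one axiom for $x$ disappears, so the first measure decreases. Hence $u_i=\mathtt{fail}$. It follows that $G(x)=[\,]$ in every instance. So $x$ has no typed occurrence in $s$, and therefore no occurrence at all.

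*Trivial equations.* It remains to exclude the equations $(\hat c,\hat c)$, and the equations $(\hat x,\mathtt{fail})$ where $x\in\theta$ and $\hat x$ has no other occurrence in $p$.

If $n\ge2$, delete the equation: in both copies of $F$, replace its parent pair by the other component. In the second case, also remove $x$ from $\theta$. The other readings are unaffected, since none of their leaves has the name $\eta(x)$.

If $n=1$, completeness gives $\theta=\emptyset$ or $\theta=\{x\}$ respectively. So $\theta$ binds nothing in $s$ or in the $M_j$, and we replace the whole matching by $s\,M_1\cdots M_k$.

In both cases the first measure decreases. ∎

### 4.2. Bounding Minimal Inhabitants

The matchable $q_i$ of an equation of form (c) is called **silent**. An occurrence in $v$ is **counted** if it is a variable, an application, an abstraction, a pair outside the frames, or a matchable which is not silent. When a subderivation with subject $t$ is understood, $e(t)$ denotes the number of instances of counted occurrences in it.

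**Lemma 4.5.** *The following hold for the subderivations of $\Pi$.*

1. *If $\Gamma\vdash t:\sigma$ with $t$ neutral, then $e(t)\le4(|\Gamma|-|\sigma|)+1$.*
2. *If $\Gamma\vdash t:\sigma$, then $e(t)\le4(|\Gamma|+|\sigma|)-1$. Hence, if $\Gamma\vdash t:A$ and $A$ has $m$ elements, then $e(t)\le4(|\Gamma|+|A|)-m$.*
3. *In each rule $(\mathtt{match})$, $\ e(p)+e(u)\le4(|\Theta|+|\Delta|-|G|)$.*

*Proof.* By simultaneous induction on derivations.

(1) For an axiom, both sides are 1. For a rule $(\mathtt{app})$, the count is at most
$$\big(4(|\Gamma|-1-|A|-|\sigma|)+1\big)+4(|\Delta|+|A|)+1\ \le\ 4(|\Gamma|+|\Delta|-|\sigma|)+1 .$$

(2) For a neutral term, use (1) and $|\sigma|\ge1$. For a matchable, the count is at most 1. Rules $(\mathtt{abs})$ and $(\mathtt{pair})$ add at most 1 to the count, and add 1 to the total weight of environment and type. For a matching, add (3) to the bound $4(|\Gamma|+|G|+|\sigma|)-1$ for the body.

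(3) By (3) applied to $M_1,\dots,M_k$, their patterns and arguments contribute at most $4(|\Theta|-\sum_i|\Theta_i|)$. The frame contributes nothing. So it suffices to prove, for each equation,
$$e(q_i)+e(u_i)\le4(|\Theta_i|+|\Delta_i|-|G_i|).$$

In form (c), the left side and $|G_i|$ are both 0.

In form (a), by (1), (2) and $(*)$, the left side is at most
$$4(|\Theta_i|-|\pi_i|)+1+4(|\Delta_i|+|A_i|)-m\ =\ 4(|\Theta_i|+|\Delta_i|-|G_i|)+1-4h-m,$$
where $m$ is the number of elements of $A_i$. Either $h\ge1$ or $m=1$, so the bound holds.

For form (b), consider a template $r$ within $q_i$, with $\Theta'\vdash r:\pi'$ and $\pi'\leadsto_\eta(G';A')$. We claim that
$$e(r)\le4(|\Theta'|+|A'|-|G'|)+\varepsilon,$$
where $\varepsilon=-1$ if $r$ is rigid and $\varepsilon=1$ otherwise. For a matchable this is immediate. For a neutral term it follows from (1) and $|G'|\le|A'|$. For a pair, induction on $r$ gives the bound $1+4(|\Theta'|+(|A'|-1)-|G'|)+2$, as required. Now add the claim for $r=q_i$ to the bound $e(u_i)\le4(|\Delta_i|-|A_i|)+1$ given by (1). ∎

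Call a type *small* if its weight is at most $W$. A multiset or environment is small if all its elements are. Call a subderivation *bounded* if its rules $(\mathtt{ax})$ and $(\mathtt{name})$ introduce only types of weight at most $2W+1$.

**Lemma 4.6.** *The following hold for the subderivations of $\Pi$.*

1. *An instance of a neutral term with a small environment is bounded and has a small type.*
2. *An instance with a small environment and a small type is bounded.*
3. *If $\Theta$ and $\Delta$ are small in a rule $(\mathtt{match})$, then $G$ is small and the premises for $p$ and $u$ are bounded.*

*Proof.* By simultaneous induction on derivations.

(1) The type of the head variable is small. Hence so are the types of the arguments and of the result, and (2) applies to the arguments.

(2) Neutral terms are covered by (1), and matchables are immediate. The premises of $(\mathtt{abs})$ and $(\mathtt{pair})$ satisfy the hypothesis of (2). For a matching, use (3), and then (2) for the body.

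(3) Applying (3) to $M_k,\dots,M_1$ in this order shows that their patterns and arguments are bounded, and that the $\Theta_i$ are small. Now consider an equation.

In form (a), statement (1) applies to $q_i$, so $\pi_i$ is small. By $(*)$ so are $A_i$ and $G_i$, and (2) applies to $u_i$.

In form (b), statement (1) applies to $u_i$, so $|G_i|\le|A_i|\le W$. The neutral leaves of $q_i$ are covered by (1). Its other leaves have types $a^{[\,]}$ or $\eta(x)^{G_i(x)}$, of weight at most $2W+1$.

In form (c), $G_i$ is empty and $|\pi_i|=1$. ∎

*Proof of Theorem 4.2.* The derivation $\Pi$ is bounded by Lemma 4.6(2). By Lemma 4.5(2), $e(v)\le4W$. All counted occurrences are typed, so there are at most $4W$ of them.

In an equation of form (a) or (b), the root of $q_i$ is counted. So there are at most $4W$ such equations. In an equation of form (c), any other occurrence of $\hat x$ is counted, since by completeness only one occurrence of $\hat x$ can be silent. So there are at most $4W$ of these equations too. A matching with $n$ equations accounts for $2n-1$ nodes, namely itself and the pairs in the two copies of its frame. Thus $v$ has at most $4W+4W+16W=24W$ nodes other than $\mathtt{fail}$, and its size is $O(W)$.

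Finally we count instances. The $M_j$, the frame pairs and the silent matchables of a matching have as many instances as that matching. Also, a matching has as many instances as its body. Starting from a typed occurrence, move outwards by the first remark as long as possible, and then inwards by the second. This ends at a counted occurrence. So every occurrence has at most $4W$ instances, and $\mathrm{meas}(\Pi)\le96W^2$. ∎

## 5. Characterizing Solvability

We first reduce head contexts to lists of arguments.

**Lemma 5.1.** *A term $t\in\mathcal L$ is solvable iff $\bar t\,\vec v$ reduces to data for some closed $\vec v$ in $\mathcal L$.*

*Proof.* For the "if" part, take $H=(\lambda\vec x.\Box)\,\vec v$.

For the converse, call $s$ *testable* if $s\gamma\,\vec v$ is closed and reduces to data, for some substitution $\gamma$ of closed terms of $\mathcal L$ and some closed $\vec v$ in $\mathcal L$. We show that $s$ is testable whenever $s\,u$, $\lambda x.s$ or $s[p/u]_\theta$ is. We use throughout the invariance under conversion given by Theorem 3.6.

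The first case is immediate. In the second, $\vec v$ is not empty, and we perform one β-step. In the third, a reduction to data must eventually contract the outer matching. So $p\gamma$ and $u\gamma$ have reducts which match, giving a substitution $\mu$ of closed terms, and the whole term reduces to $s\gamma\mu\,\vec v$.

By induction on $H$, a solvable $t$ is testable. Finally, $\bar t\,\gamma(\vec x)\,\vec v\to^*t\gamma\,\vec v$. ∎

**Lazy types** $\zeta$ and **strict types** $\kappa$ are given by the following grammars, where $\delta$ is any data type:
$$\zeta::=\delta\mid C\to\zeta\qquad\qquad\kappa::=[\alpha]\to\alpha\ \mid\ a^{[\,]}\ \mid\ \times([\kappa],[\kappa])\ \mid\ C\to\kappa$$
The **inputs** of such a type are the multisets $C$ introduced by the last production of its grammar, listed with repetitions.

**Theorem 5.2 (Characterizing Lazy and Strict Solvability).** *Let $\mathcal L$ be $\Lambda_{\mathtt d}$ or $\Lambda_{\mathtt p}$. A term $t\in\mathcal L$ is solvable (resp. strictly solvable) iff there is a derivation $\Pi$ of $\vdash\bar t:\tau$, where $\tau$ is a lazy (resp. strict) type whose inputs are inhabited in $\mathcal L$ outside $\mathrm{lab}(\Pi)$.*

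*The condition on the inputs is in NP with respect to their weight. The argument supplied for an input $C$ can be chosen of size $O(|C|+1)$.*

*Proof.* We may assume that $t$ is closed. A *certificate* for $t$ is a disjoint family of derivations, consisting of one for $\vdash t:\tau$ and one for a closed inhabitant in $\mathcal L$ of each input of $\tau$.

(if) By induction on $\tau$.

- Let $\tau=C\to\tau'$, where $C$ is an input with inhabitant $v$. By disjointness, $(\mathtt{app})$ gives a proper derivation of $\vdash t\,v:\tau'$. With the remaining inhabitants, it forms a certificate for $t\,v$. So $t\,v$ is solvable (resp. strictly solvable), and hence so is $t$.
- Let $\tau$ be a data type in the lazy case, or $[\alpha]\to\alpha$ or $a^{[\,]}$ in the strict case. Then Theorem 3.6 concludes.
- Let $\tau=\times([\kappa_1],[\kappa_2])$ in the strict case. By Theorem 3.6 and Lemma 3.4(1), $t\to^*\langle u_1,u_2\rangle$, with derivations of $\vdash u_i:\kappa_i$ allocating only labels of $\Pi$. So each $u_i$ has a certificate, and is strictly solvable by induction.

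(only if) We first show that if $t\,v_1\cdots v_n\to^*w$, with the $v_i$ closed and in $\mathcal L$, and $w$ has a certificate of type $\tau$, then $t$ has a certificate. By Lemma 3.4(2), we derive $\vdash t\,v_1\cdots v_n:\tau$, choosing the new labels outside the certificate of $w$. This derivation ends with $n$ rules $(\mathtt{app})$. Their premises give disjoint derivations of
$$\vdash t:C_1\to\dots\to C_n\to\tau\qquad\text{and}\qquad\vdash v_i:C_i .$$
With the inhabitants of the inputs of $\tau$, they form the required certificate.

In the lazy case, Lemma 5.1 provides such a $w$ which is data. It has a certificate of type $o$ or $c^{[\,]}$, with no inputs.

In the strict case, we use induction on the least fixed point of $\Phi$. If $w$ is $\mathtt I$ or $\hat c$, it has a certificate of type $[\alpha]\to\alpha$ or $c^{[\,]}$. If $w=\langle u_1,u_2\rangle$, the induction hypothesis gives certificates of types $\kappa_1,\kappa_2$ for $u_1,u_2$. After permuting the labels of one of them, we may assume that they are disjoint. Then $(\mathtt{many})$ and $(\mathtt{pair})$ give a certificate of type $\times([\kappa_1],[\kappa_2])$ for $w$.

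The last two assertions are Corollary 4.3 and Theorem 4.2. ∎

A typing of $\bar t$ is a typing $\Gamma\vdash t:\sigma$ with the multisets of $\Gamma$ moved into the type. So, by Remark 3.7, the lazy case for $\mathcal L=\Lambda_{\mathtt p}$ is [6, Theorem 5.5]. The final type is then a product, since a static term never reduces to a constant.

**Example 5.3.** The inputs of the type of $\mathtt{elim}$ in Example 3.1 are inhabited by $\mathtt I$ and $\langle\mathtt I,\mathtt I\rangle$, so $\mathtt{elim}$ is solvable.

The term $\lambda f.\lambda z.\,y[f/z]_y$ has type $[\ell^{[o]}]\to[o]\to o$, but it is not solvable. In any typing, the type of $f$ is a tree of products with a leaf $\ell^A$. By Theorem 3.6, no closed term has such a type.

### 5.1. Limits of the Characterization

We now show that a term can force an unknown argument to be a projection. Let $P=\langle\mathtt I,\mathtt I\rangle$ and $Q=\lambda z.P$. For $k\ge1$, the **guard** $\mathtt g_k(w)$ is the suffix
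$$[\langle\hat x,\hat y\rangle/w\,\underbrace{P\cdots P}_{k}]_{x,y}\ [\langle\hat x,\hat y\rangle/w\,\underbrace{Q\cdots Q}_{k}\,\mathtt I]_{x,y},$$
where $x$ and $y$ are fresh.

**Lemma 5.4.** *Let $w\in\Lambda_{\mathtt d}$ be closed. If $t\,\mathtt g_k(w)$ is typable, then $w\,y_1\cdots y_k\to^*y_i$ for some $i$. Conversely, if $w\,y_1\cdots y_k\to^*y_i$, then $t\,\mathtt g_k(w)\to^*t$.*

*Proof.* If $t\,\mathtt g_k(w)$ is typable, then $w\,P\cdots P$ has a product type and $w\,Q\cdots Q$ has an arrow type. Anti-substitution gives two derivations for $w\,y_1\cdots y_k$. In the first, the conclusion and all types in the environment are products. In the second, they are all arrows.

Contract redexes which are typed in at least one of the two derivations. The sum of their measures decreases, so we reach a term to which Lemma 3.5 applies. No value has both a product type and an arrow type, so this term is some $y_i$.

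For the converse, both arguments in the guard reduce to $P$. ∎

**Theorem 5.5 (Undecidability on Normal Forms).** *In both calculi, solvability and strict solvability are $\Sigma^0_1$-complete, even for closed typable static normal forms. Hence there is no decidable set $D$ of terms such that a term is solvable iff it reduces to an element of $D$.*

*Proof.* Both properties are $\Sigma^0_1$ by Theorem 5.2. For closed λ-terms, having a head normal form is $\Sigma^0_1$-complete, and is equivalent to $t\,\vec v\to^*\mathtt I$ for some closed λ-terms $\vec v$ [4, §§8.3–8.4].

Given a closed λ-term $t$ and a fresh $z$, put
$$x^z=x,\qquad(\lambda x.u)^z=\lambda x.u^z,\qquad(u\,v)^z=z\,u^z\,v^z,\qquad t^\circ=\lambda z.\big(t^z\,\mathtt g_1(z)\big).$$
The term $t^\circ$ is closed and static. It is normal both for our rules and for those of [6]. It is a canonical form in the sense of [6], and these are typable [6, Theorem 3.11].

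If $t\,\vec v\to^*\mathtt I$, then $t^\circ\,\mathtt I\,\vec v\to^*\mathtt I$. So $t^\circ$ is strictly solvable, and also solvable.

Conversely, let $t^\circ$ be solvable, which is the case if it is strictly solvable. Since $t^\circ$ is an abstraction, Lemma 5.1 gives a closed $w$ such that $t^\circ w$ is typable. By Lemma 5.4, $w\,y\to^*y$, and so $t^\circ w\to^*t^z\{z/w\}\to^*t$. Hence $t$ is typable. A head redex is always typed, so head reduction of $t$ terminates by Lemma 3.4(1).

Finally, a normal form reduces only to itself. So a set $D$ as in the statement would decide the solvability of $t^\circ$. ∎

**Theorem 5.6 (Hereditary Solvability).** *In both calculi, hereditary solvability is $\Sigma^1_1$-complete.*

*Proof.* A closed term is in the greatest fixed point of $\Phi$ iff it belongs to some $S$ with $S\subseteq\Phi(S)$. This is a $\Sigma^1_1$ condition.

For hardness, we use Kleene's theorem that having an infinite branch is $\Sigma^1_1$-complete for primitive recursive trees $T\subseteq\mathbb N^{<\omega}$ [13, Ch. 16]. Code finite sequences by numbers, and write $\underline n$ for Church numerals. By λ-definability, we can compute from $T$ closed λ-terms such that:

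- $\mathtt{succ}\,\underline n\to^*\underline{n+1}$ and $\mathtt{ext}\,\underline s\,\underline n\to^*\underline{s{\cdot}n}$;
- $\mathtt{mem}\,\underline s$ reduces to $\mathtt T=\lambda yz.y$ if $s\in T$, and to $\mathtt F=\lambda yz.z$ otherwise.

Turing's fixed point combinator gives a closed static term $R$ with
$$R\to^*\lambda s\,n\,x.\ \big(b\ U\ (R\,s\,(\mathtt{succ}\,n)\,r)\big)\ \mathtt g_2(b)\ [\langle\hat b,\hat r\rangle/x]_{b,r},$$
where
$$U=\mathtt{mem}\,(\mathtt{ext}\,s\,n)\ \langle R\,(\mathtt{ext}\,s\,n)\,\underline0,\ \mathtt I\rangle\ \mathtt{fail}.$$
Put $t_s=R\,\underline s\,\underline0$. This term reads a number $m$, written as a list of booleans, and moves to the node $s{\cdot}m$. The guard ensures that the context can do nothing else.

*Claim. If $v$ is closed and $R\,\underline s\,\underline n\,v$ is typable, then it reduces to $\langle t_{s\cdot m},\mathtt I\rangle$ for some $m$ with $s{\cdot}m\in T$.*

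We use induction on the measure of the derivation. After unfolding $R$, the term $v$ has a product type, so $v\to^*\langle w,v'\rangle$. Contracting the outer matching strictly decreases the measure. By Lemma 5.4, the guard then disappears and $w$ selects one of its two arguments. If it selects the first, then $s{\cdot}n\in T$ because $\mathtt{fail}$ has no type, and we take $m=n$. Otherwise we reach $R\,\underline s\,\underline{n+1}\,v'$, and the induction hypothesis applies. This proves the claim.

Now let $u$ be closed, hereditarily solvable and convertible to $t_s$. Take a reduction $u\,\vec v\to^*w$ as in the definition of $\Phi$. We may assume that $\vec v$ is not empty. Indeed, $t_s$ has no data type, so otherwise $w=\mathtt I$ and we can add the argument $\mathtt I$.

Since $w$ is typable, so are $t_s\,\vec v$ and $t_s\,v_1$. By the claim, $t_s\,v_1\to^*\langle t_{s\cdot m},\mathtt I\rangle$ with $s{\cdot}m\in T$. A pair has only product types. Hence $\vec v=v_1$, and $w$ is a pair $\langle u_1,u_2\rangle$ with $u_1$ hereditarily solvable. Applying the first projection to the two convertible pairs shows that $u_1$ is convertible to $t_{s\cdot m}$. Iterating from the empty sequence $\epsilon$, we see that $T$ has an infinite branch if $t_\epsilon$ is hereditarily solvable.

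Conversely, let $v_0=\langle\mathtt T,\mathtt I\rangle$ and $v_{m+1}=\langle\mathtt F,v_m\rangle$. Then $t_s\,v_m\to^*\langle t_{s\cdot m},\mathtt I\rangle$ whenever $s{\cdot}m\in T$. Given an infinite branch, let $S$ consist of $\mathtt I$ and of the $t_s$ with $s$ on the branch. Then $t_\epsilon\in S\subseteq\Phi(S)$. ∎

Thus hereditary solvability is not arithmetical. No condition built from typability and inhabitation in recursively enumerable systems, using any number of quantifiers over finite objects, can express it. By contrast, hereditary head normalization of λ-terms is characterized by typability with each member of a countable family of types [14].

## 6. Conclusion and Further Work

The characterization of solvability by typability and inhabitation extends to dynamic patterns and to inductive strictness, with inhabitants of linear size. It cannot be replaced by reduction to a decidable class of forms, and it has no finitary extension to coinductive strictness.

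We leave two questions open. The first is whether Theorem 4.2 survives when failure can be caught, as in [10]. A branching inside a pattern may depend on bound matchables, and the transformations of Lemma 4.4 do not remove the substitutions that it hides. The second is whether a static term which is solvable in $\Lambda_{\mathtt d}$ is already solvable in $\Lambda_{\mathtt p}$.
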